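\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,geometry,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\one}{{\mathsf 1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\N}{\mathbb N}
\newcommand{\Tex}{T_{\rm ext}}
\newcommand{\A}{\mathscr A}
\newcommand{\Hi}{\mathscr H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The sharp phase transition for infections\\ on evolving scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on the scale-free network of Jacob and M\"orters, whose $N$ nodes resample their connections at a constant rate. We prove that for every power-law exponent $\tau>2$ there is a single critical infection rate. Above it the infection survives for a time exponential in $N$. At every positive rate below it the extinction time has exact order $N^{1/(\tau-1)}/\log N$, and we find its limit law, including the constant. The critical rate vanishes if and only if $\tau\le4$, which settles the boundary case $\tau=4$. Fast extinction was previously known only for sufficiently small infection rates, and with a bound of larger polynomial order. Both the limit law and the boundary case rest on the fact that a node of degree $k$ retains the infection for a time of order $k/\log k$.
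\end{abstract}

\section{Introduction}

The first question one asks about an epidemic on a large network is whether it disappears quickly or becomes endemic. In the contact process, infected nodes recover at rate one and transmit along each of their edges at rate~$\lambda$, and one hopes that a single critical value of $\lambda$ separates the two outcomes. This is true on random regular graphs~\cite{LS,MV}. On static scale-free networks, where the frequency of degree $k$ decays like $k^{-\tau}$, the critical value is zero, because nodes of large degree store the infection for a very long time~\cite{BBCS,CD,MMVY}.

Jacob and M\"orters~\cite{JM} discovered that a phase of fast extinction reappears when every node resamples its connections at random times. In their model the infection survives exponentially long for all $\lambda>0$ if $\tau<4$, whereas for $\tau>4$ and sufficiently small $\lambda$ the expected extinction time is at most of the order of the square root of the network size. Jacob, Linker and M\"orters~\cite{JLM19,JLM22,JLM24} extended this dichotomy to other networks and updating rules, and described the density of infected nodes as $\lambda\downarrow0$. Dort and Jacob~\cite{DJ} identified the local limit of the evolving network.

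These works leave three questions open. \emph{First}, is there a single critical rate when $\tau>4$, or is there an interval of rates at which extinction is neither polynomially fast nor exponentially slow? \emph{Second}, how long does the infection really last in the fast phase? \emph{Third}, what happens at $\tau=4$? For regular graphs evolving by edge switching, the analogue of the first question was answered by da Silva, Oliveira and Valesin~\cite{SOV} and by Schapira and Valesin~\cite{SV}. The subcritical analysis in~\cite{SV} uses exponential decay and higher moments of a limiting process, which are not available when degrees are heavy-tailed.

We answer all three questions. The transition is sharp and takes place at the survival threshold of the local limit. In the whole subcritical phase the extinction time is determined by the few strongest nodes and has an explicit limit law. The exponent $\tau=4$ belongs to the regime in which the infection survives exponentially long at every rate.

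\section{Statement of the result}

Fix $\beta,\kappa>0$ and $\gamma\in(0,1)$. Give each vertex $x$ of $V=\{1,\ldots,N\}$ the weight $w_x=(N/x)^\gamma$, and let
$$p_{x,y}=\min\Big\{\frac{\beta w_xw_y}N,1\Big\}.$$
In $G_0$ the pairs $\{x,y\}$ are edges independently with probabilities $p_{x,y}$. Every vertex updates at rate $\kappa$, and all pairs containing it are then resampled with the same probabilities. This defines the stationary evolving network $(G_t)_{t\ge0}$ of~\cite{JM}. Its power-law exponent is $\tau=1+1/\gamma$.

Let $X_t\subset V$ be the set of infected vertices in the contact process with rate $\lambda>0$ on this network, and let $\Tex$ be the first time at which it is empty. Unless we say otherwise, $X_0=V$. We write $I_N(t)=\frac1N\E|X_t|$ for the expected density of the infection.

\begin{theorem}\label{main}
There is a critical rate $\lambda_c=\lambda_c(\beta,\gamma,\kappa)\in[0,\infty)$, which is zero if and only if $\gamma\ge1/3$ (equivalently $\tau\le4$), with the following properties.
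\begin{enumerate}
\item[(a)] If $\lambda>\lambda_c$, there is $c>0$ such that, for all $N$,
$$\P(\Tex\le e^{cN})\le e^{-cN}.$$
Moreover, there is $\rho>0$ such that $I_N(t_N)\to\rho$ whenever $t_N\to\infty$ and $t_N\le e^{cN}$.
\item[(b)] If $0<\lambda<\lambda_c$, let
$$T_N=\frac{\lambda^2\beta}{\kappa^2\gamma(1-\gamma)}\,\frac{N^\gamma}{\log N}.$$
Then, for every $s>0$,
$$\lim_{N\to\infty}\P(\Tex\le sT_N)=\prod_{j=1}^\infty\big(1-e^{-sj^\gamma}\big),$$
and $\E[\Tex]/T_N$ converges to the finite mean of this law.
\item[(c)] If $\lambda=\lambda_c>0$, then $I_N(t_N)\to0$ whenever $t_N\to\infty$, and $\E[\Tex]\le e^{o(N)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm The numbers $\lambda_c$ and $\rho$ are the survival threshold and the survival probability of the infection on an evolving tree, see Section~\ref{tree}. The law in (b) is that of $\max_j j^{-\gamma}E_j$ for independent standard exponential variables $E_j$. By (c), exponential survival holds exactly when $\lambda>\lambda_c$. We do not determine the order of $\Tex$ at $\lambda=\lambda_c$.}
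\end{remark}

Throughout, $w(A)=\sum_{x\in A}w_x$, and we use the same notation for sums of other functions over sets. The limiting weight distribution is $\mu(dw)=\gamma^{-1}w^{-1-1/\gamma}\,dw$ on $[1,\infty)$. Its moments $m_k=1/(1-k\gamma)$, for $k\gamma<1$, satisfy $\frac1N\sum_xw_x^k\le m_k$. We put
$$b=\beta m_1,\qquad \tilde\mu(dw)=\frac{w\,\mu(dw)}{m_1},\qquad \sigma(w)=\frac w{1+\log w},$$
so that a vertex of weight $w$ has about $bw$ neighbours. Constants $c,C$ are positive, do not depend on $N$, and may change from line to line.

\section{Comparison with earlier results}

We first say which parts of Theorem~\ref{main} are new, and then explain informally why it holds. The proofs do not rely on the heuristics.

\subsection*{Known results}
For $\gamma>1/3$ part (a) is known: exponential survival is due to~\cite{JM}, and convergence of the density to~\cite{JLM19,DJ}. For $\gamma<1/3$, Theorem~1(b) of~\cite{JM} states that
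\begin{equation}\label{old}
\text{for all sufficiently small $\lambda$ there is $C$ such that $\E[\Tex]\le C\sqrt N$ for all $N$.}
\end{equation}
Theorem~2 of~\cite{JLM19} allows one to replace $\sqrt N$ by $N^\delta$ for any $\delta>\gamma/(1-\gamma)$, again for small $\lambda$. We use~\eqref{old} only to see that $\lambda_c>0$. Apart from this, the assertions of Theorem~\ref{main} for $\gamma\le1/3$ are, to our knowledge, new.

\subsection*{Heuristic for one vertex}
Suppose an infected vertex of large degree $k$ recovers $s$ time units after an update and $t$ time units before the next one. For small $s$ and $t$, about $\lambda^2kst$ neighbours receive the infection before the recovery and return it afterwards. The vertex therefore loses the infection at a rate close to
$$\kappa^2\int_0^1\!\!\int_0^1e^{-\lambda^2kst}\,ds\,dt\sim\frac{\kappa^2\log k}{\lambda^2k}.$$
For the vertex with label $j$ this is $j^\gamma/T_N$, which explains (b).

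A vertex of weight $w$ thus causes of order $w\sigma(w)$ infections before it loses the infection. Newly infected vertices have size-biased weights, so a subcritical phase requires $\int w^2\sigma(w)\,\mu(dw)<\infty$. At $\tau=4$ this integral behaves like $\int^\infty dw/(w\log w)$ and diverges. The exact power of the logarithm matters here, since the lower bound of order $k/\log^2k$ on the holding time used in~\cite{JLM19} gives a convergent integral.

\subsection*{Heuristic for the network}
In the local limit, a vertex that is infected at one of its updates starts an independent copy of the process. This resembles the splitting of herds in~\cite{SOV,SV}, and it shows that the expected total amount of infection is finite for all $\lambda<\lambda_c$. On the finite network, the difficulty is that the infection is correlated with the edges around it. We remove the correlation at times $L,2L,\ldots$ by treating every recently infected vertex as infected until its next update. For large $L$ the cost of this operation is small. As for the finite-size criteria of percolation theory, see~\cite{DT}, first moments on a bounded time interval then suffice.

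\section{Graphical representation}

We construct the process from the following independent ingredients.
\begin{enumerate}
\item[(1)] Each vertex has a Poisson process of \emph{updates} of rate $\kappa$ and a Poisson process of \emph{recoveries} of rate one. Together these are its \emph{marks}. The updates of $x$ divide $[0,\infty)$ into the \emph{spells} of $x$. The updates of $x$ and $y$ together divide it into the \emph{epochs} of $\{x,y\}$.
\item[(2)] Each epoch of $\{x,y\}$ is \emph{open} with probability $p_{x,y}$. The edge is present during the open epochs.
\item[(3)] Each pair has a Poisson process of \emph{potential infection times} of rate $\lambda$. Those in open epochs are called \emph{arrows}.
\end{enumerate}
An \emph{infection path} moves forward in time, avoids recoveries, and may cross arrows in either direction. We write $(x,s)\to(y,t)$ if such a path leads from $x$ at time $s$ to $y$ at time $t$. Then $X_t$ is the set of $y$ with $(x,0)\to(y,t)$ for some $x\in X_0$. We write $\P_x,\E_x$ when $X_0=\{x\}$. Three properties will be used repeatedly.

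\emph{Stationarity.} Given all marks, $G_t$ has the law of $G_0$. Hence the construction from time $t$ onwards is a copy of the whole construction, and it is independent of the marks before $t$. For $N\ge2$, with probability at least $\frac12$ all vertices update before $s_N=2\kappa^{-1}\log N$, and on this event the network forgets its initial state. The Markov property of $(G_t,X_t)$ and monotonicity give
\begin{equation}\label{refresh}
\P\big(\Tex>k(s_N+t)\big)\le\big(1-\tfrac12\P(\Tex\le t)\big)^k\qquad\text{for }k\in\N,\ t>0.
\end{equation}

\emph{Reversibility.} The construction on $[0,t]$ is invariant under time reversal. In particular, $\P(y\in X_t)=\P_y(X_t\ne\emptyset)$, and this is nonincreasing in $t$.

\emph{Testing.} This idea comes from the coupling in~\cite{JM}. An epoch is \emph{tested} at its first potential infection time at which one of its two vertices is infected. Until then its state has no influence on $X$. Let $\Hi_t$ be generated by all Poisson processes up to time $t$ and the states of the epochs tested by time $t$. By induction over the Poisson points, $X$ is adapted to $(\Hi_t)$ and, given $\Hi_t$, the untested epochs are still independently open with their original probabilities. Call an infection \emph{fresh} if it occurs through an epoch at the time of its test. The first infection of a vertex outside $X_0$ is fresh, and
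\begin{equation}\label{fresh}
\text{fresh infections of $y$ occur at rate at most }\ \lambda\sum_{x\in X_{t-}}p_{x,y}\le\lambda\beta\,w(X_{t-})\,\frac{w_y}N.
\end{equation}

\section{The critical infection rate}\label{tree}

\subsection{The limiting tree}

The tree starts from a root of weight $w\ge1$, born at time zero. From its birth onwards every vertex $v$ has marks as above. At its birth and at each of its updates it produces a Poisson number of children with mean $bw_v$. It also produces a Poisson \emph{stream} of children at rate $\kappa bw_v$. Children have independent weights with law $\tilde\mu$ and follow the same rules. The edge from $v$ to a child is present from the birth of the child until the next update of either of them. It has its own process of potential infection times, which are arrows while it is present.

Let $\xi_t$ be the set of vertices reached at time $t$ by an infection path, with finitely many jumps, from the root at time zero. We denote its law by $\bP_w$ and set
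$$\theta(w)=\bP_w(\xi_t\neq\emptyset\text{ for all }t),\qquad \rho=\rho(\beta,\lambda)=\int\theta\,d\mu,\qquad \lambda_c=\inf\{\lambda>0\colon\rho(\beta,\lambda)>0\}.$$
By thinning, the process is monotone in $w$, $\beta$ and $\lambda$. It also has a \emph{branching property}: if $u$ is an update of $v$, then the marks of $v$ after $u$, and the children born to $v$ at or after $u$ with their descendants, form a new copy of the tree with root weight $w_v$. A root of weight one has a positive chance to infect a child whose next mark is an update. Hence $\rho>0$ if and only if $\theta(1)>0$.

The following lemma is a form of the local convergence established in~\cite{DJ}. Let $\mathbb T_{k,t}$ be the almost surely finite set of vertices of generation at most $k$ born by time $t$.

\begin{lemma}\label{local}
Fix $k$ and $t$, and suppose $w_{x_N}\to w<\infty$. The network and the tree can be coupled so that, with probability tending to one, there is an injection $\phi\colon\mathbb T_{k,t}\to V$ mapping the root to $x_N$ with the following property. Between the birth of $v$ and time $t$, the vertices $v$ and $\phi(v)$ have the same marks and, if $v$ has generation less than $k$, the map $\phi$ identifies the edges and arrows at $v$ with those at $\phi(v)$. Moreover, $\max_v|w_{\phi(v)}-w_v|\to0$ in probability.
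\end{lemma}

To prove this, explore both objects generation by generation. As $\mathbb T_{k,t}$ is finite, it suffices to treat a bounded number of steps involving bounded weights and boundedly many marks. Suppose $x=\phi(v)$ has been found, where $v$ is born at time $s$. For each $y$ not yet found, reveal whether $\{x,y\}$ has an open epoch meeting $[s,t]$ and, if so, reveal the marks of $y$. These trials are independent for different $y$.

The epoch containing $s$, and each epoch beginning at an update of $x$, is open with probability $p_{x,y}$. Open epochs beginning at updates of $y$ have intensity $\kappa p_{x,y}$. In each case the later marks of $y$ are Poisson processes with the usual rates. Two open epochs occur with probability $O(p_{x,y}^2)$. Earlier steps have revealed only that $y$ has no open epoch with boundedly many other vertices. This has probability $1-o(1)$ uniformly in $y$, also given an open epoch with $x$, because $w_y/N\le N^{\gamma-1}$.

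Finally, $\max_yp_{x,y}\to0$, and $\sum_yp_{x,y}\delta_{w_y}$ converges weakly to $bw_v\tilde\mu$. Poisson approximation therefore couples the new neighbours of $x$ to the children of $v$ as required. Additional open epochs between vertices already found have probability $o(1)$, and we use the same potential infection times on corresponding edges. This proves the lemma.

\subsection{Growth above the critical rate}

\begin{lemma}\label{growth}\
\begin{enumerate}
\item[(i)] On $\{\xi_t=\emptyset\}$, almost surely only finitely many vertices are ever infected.
\item[(ii)] For all $w$ and $m$ we have $\liminf_{t\to\infty}\bP_w(|\xi_t|\ge m)\ge\theta(w)$.
\item[(iii)] If $\rho(\beta,\lambda)>0$, then $\bE_1|\xi_t|\to\infty$, and $\rho(\beta',\lambda')>0$ for some $\beta'<\beta$ and $\lambda'<\lambda$.
\end{enumerate}
\end{lemma}

For (i), list the vertices in the order of their first infection. Their waiting times from this moment to their next recovery are independent standard exponential variables. So the probability that at least $k$ vertices are infected and yet $\xi_t=\emptyset$ is at most $(1-e^{-t})^k$.

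For (ii), let $\Delta_t=\sum_{v\in\xi_t}(w_v+\deg_tv)$, where $\deg_t$ is the degree at time $t$. Given the past, on $\{0<\Delta_t\le R^2\}$ there is a chance of at least $\delta(R)>0$ that during $[t,t+1]$ all vertices of $\xi_t$ recover and see no update, new child or arrow. Hence
$$\bP_w(0<\Delta_t\le R^2)\le\delta(R)^{-1}\,\bP_w(\xi_t\ne\emptyset,\ \xi_{t+1}=\emptyset)\longrightarrow0\qquad\text{as }t\to\infty.$$
Fix $\eta>0$. If $\Delta_t>R^2$, then $|\xi_t|>R$, or some $v\in\xi_t$ has $w_v+\deg_tv>R$. In the first case each infected vertex independently avoids recovery until $t+\eta$ with probability $e^{-\eta}$. In the second case $v$ has no mark in $[t,t+\eta]$ with probability $e^{-(1+\kappa)\eta}$. Given this, each of its present neighbours, and each child born to it before $t+\eta/2$, independently has a chance bounded from below to receive the infection from $v$ and keep it until $t+\eta$. In both cases $|\xi_{t+\eta}|\ge m$ with conditional probability at least $e^{-(1+\kappa)\eta}-o(1)$ as $R\to\infty$. Now let $t\to\infty$, then $R\to\infty$, and then $\eta\downarrow0$.

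The first claim of (iii) follows from (ii). Conversely, suppose that
\begin{equation}\label{criterion}
\bE_1|\xi_t|>1+1/\kappa\qquad\text{for some }t>0.
\end{equation}
Each $v\in\xi_t$ has an update as its next mark with probability $\kappa/(1+\kappa)$. The copies of the tree started at these updates are independent, and each dominates a copy with root weight one. They generate a supercritical Galton--Watson process whose $n$th generation is infected after time $nt$. Thus $\rho>0$. By thinning and monotone convergence, \eqref{criterion} remains true when $\beta$ and $\lambda$ are slightly decreased, which completes the proof of (iii).

\subsection{Finite expectation below the critical rate}

Define
$$f(w,t)=\bE_w[w(\xi_t)],\qquad\chi(w)=\int_0^\infty f(w,t)\,dt,\qquad\bar\chi(\beta,\lambda)=\int w\chi(w)\,\mu(dw).$$
The next lemma shows that $\bar\chi$ is finite for all $\lambda<\lambda_c$. By monotonicity, so is every $\chi(w)$.

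\begin{lemma}\label{finite}
Suppose $\rho(\beta,\lambda)=0$. Then $\bar\chi(\beta,\lambda')<\infty$ for all $\lambda'<\lambda$. If in addition $\lambda\ge1$, then $\bar\chi(\beta/2,\lambda)$ is bounded by a constant that does not depend on $\lambda$.
\end{lemma}

The proof uses sprinkling. Retain each potential infection time with probability $\lambda'/\lambda$, and let $\xi'\subset\xi$ be the process that uses only retained arrows. Call a child born in a stream at time $s$ \emph{fertile} if
\begin{itemize}
\item its first mark is an update and lies in $[s+1,s+2]$,
\item the edge to its parent has a potential infection time in $[s,s+1]$, and
\item this edge has no retained potential infection time in $[s,s+2]$.
\end{itemize}
This has a fixed probability $\delta>0$. The process $\xi'$ never enters a fertile child, so it is determined by the tree from which all fertile children and their descendants are removed. Given this reduced tree, the fertile children of a vertex $v$ are born according to a Poisson process of rate $\delta\kappa bw_v$.

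If $v\in\xi'_s$ and $v$ has no mark in $[s,s+1]$, then a fertile child born to $v$ at time $s$ belongs to $\xi$ at its first update. There it starts an independent copy of the tree, with root weight distributed according to $\tilde\mu$. If the original root weight also has law $\tilde\mu$, these copies form a Galton--Watson process with mean offspring number
$$\delta\kappa b\,e^{-(1+\kappa)}\int\!\!\int_0^\infty\bE_w[w(\xi'_s)]\,ds\,\tilde\mu(dw)=\delta\kappa\beta\,e^{-(1+\kappa)}\,\bar\chi(\beta,\lambda').$$
Its survival implies that of $\xi$. So this mean is at most one, which is the first claim.

For the second claim, define $\xi'$ by discarding each child with probability $\frac12$, and replace the third condition by the requirement that the child is discarded. The same argument applies, and $\delta$ is now bounded from below uniformly in $\lambda\ge1$.

\subsection{Survival around one vertex}

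Let $F(D,\ell)=\int_0^\ell e^{-Ds(\ell-s)}\,ds$. For every fixed $\eta>0$,
\begin{equation}\label{F}
F(D,\ell)\le\frac4{D\ell},\qquad\int_0^\eta F(D,\ell)\,d\ell\sim\frac{\log D}D\quad\text{as }D\to\infty.
\end{equation}
Indeed, the last integral is that of $e^{-Dst}$ over a triangle lying between the squares $[0,\eta/2]^2$ and $[0,\eta]^2$, and either square gives $(\log D+O(1))/D$.

Consider a vertex $x$ and a set of other vertices, called \emph{connectors}. A time interval is \emph{crossed} if an infection path using only edges between $x$ and connectors leads from $x$ at its beginning to $x$ at its end. A connector is \emph{stable} in an interval if it is adjacent to $x$ at the beginning and has no mark in the interval. The next lemma applies both to the tree and to the finite network.

\begin{lemma}\label{cross}
Condition on the updates of $x$ and consider a spell of length $\ell$. Suppose that in each subinterval $I$ with $|I|\le1$ the number of stable connectors is Poisson, or a sum of independent Bernoulli variables, with mean at least $de^{-(1+\kappa)|I|}$. Then the probability that the spell is not crossed is at most a function $\pi_d(\ell)\le 1$ satisfying
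$$\int_0^\infty\kappa e^{-\kappa\ell}\pi_d(\ell)\,d\ell\sim\frac{\kappa\log d}{\lambda^2d}\qquad\text{as }d\to\infty.$$
\end{lemma}

First take an interval of length $\ell\le1$ within the spell, and let $D=\lambda^2de^{-(1+\kappa+\lambda)\ell}$. A \emph{bridge} between two disjoint subintervals is a stable connector with an arrow to $x$ in each of them. If their lengths are $g$ and $g'$, the inequality $1-e^{-z}\ge ze^{-z}$ shows that there is no bridge with probability at most $e^{-Dgg'}$.

If $x$ has no recovery, the interval is crossed. If it has exactly one, a bridge over this recovery suffices, so this case contributes at most $F(D,\ell)$ to the probability of failure. Suppose that $k\ge2$ recoveries divide the interval into gaps of lengths $g_0,\ldots,g_k$. It suffices to have a bridge from the first gap to the first half of the longest gap, and one from the second half of the longest gap to the last gap. One of them is not needed if the longest gap is the first or the last. Failure therefore has conditional probability at most
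$$e^{-Dg_0\ell/(2k+2)}+e^{-Dg_k\ell/(2k+2)}.$$
On the event of exactly $k$ recoveries, $g_0$ and $g_k$ have densities at most $\ell^{k-1}/(k-1)!$. These cases thus contribute at most
$$2\sum_{k\ge2}\frac{\ell^{k-1}}{(k-1)!}\,\frac{2k+2}{D\ell}\le\frac Cd.$$

A spell of length $\ell>1$ is divided into $\lceil\ell\rceil$ equal pieces. Each has length in $[\frac12,1]$ and, by~\eqref{F}, fails to be crossed with probability at most $C/d$. So we can take
$$\pi_d(\ell)=\min\Big\{1,\ \one_{\{\ell\le1\}}F\big(\lambda^2de^{-(1+\kappa+\lambda)\ell},\ell\big)+\frac{C(1+\ell)}d\Big\}.$$
To obtain the asymptotics, split the integral at $\ell=\eta$, apply~\eqref{F}, and let $\eta\downarrow0$.

\subsection{Location of the critical rate}

\begin{proposition}\label{location}
We have $\lambda_c<\infty$, and $\lambda_c=0$ if $\gamma\ge1/3$.
\end{proposition}

Let $x$ be the root of the tree and let its children be the connectors. At time $s$ after the beginning of a spell, the degree of the root is Poisson with mean
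$$bwe^{-\kappa s}+\kappa bw\int_0^se^{-\kappa r}\,dr=bw.$$
So Lemma~\ref{cross} applies with $d=bw$. Different spells are crossed independently, each with the same probability $1-q(w)$. On average, at least $1/q(w)$ spells begin with the root infected, and each of them contributes at least $1/(1+\kappa)$ to its expected infected time. Hence
\begin{equation}\label{chilower}
\chi(w)\ge\frac w{(1+\kappa)\,q(w)}.
\end{equation}
By Lemma~\ref{cross}, for every $\lambda>0$ this is at least $cw\sigma(w)$. If $\gamma\ge1/3$, then $\int w^2\sigma(w)\,\mu(dw)=\infty$. Thus $\bar\chi$ is infinite for all $\lambda>0$, and Lemma~\ref{finite} gives $\lambda_c=0$.

Now let $\gamma$ be arbitrary and replace $\beta$ by $\beta/2$. An interval with a stable connector is crossed with probability tending to one as $\lambda\to\infty$. Dividing a spell of length $\ell$ into $\lceil\ell\rceil$ pieces, we get
$$\limsup_{\lambda\to\infty}q(w)\le(1+1/\kappa)\exp\big(-\tfrac12be^{-(1+\kappa)}w\big).$$
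By~\eqref{chilower} and Fatou's lemma, $\bar\chi(\beta/2,\lambda)\to\infty$ as $\lambda\to\infty$. The second claim of Lemma~\ref{finite} then shows that $\rho(\beta,\lambda)>0$ for large $\lambda$, and the proposition is proved.

\section{Proof of Theorem~\ref{main}(a): Exponential extinction time}

Let $\lambda>\lambda_c$. We show that a small linear number of infected vertices reproduces itself in bounded time, whatever the present state of the network.

\subsection{Disjoint local infections}

By Lemma~\ref{growth}(iii) we can fix $s$ so that $\rho(\beta',\lambda)>0$ for $\beta'=(1-e^{-\kappa s})\beta$. Write $\bE'_w$ for expectation on the tree with this parameter, and fix $t$ with $e^{-s}(1-e^{-\kappa s})\,\bE'_1|\xi_t|>4$. Consider the sets of at most $k$ vertices that contain the root and otherwise only vertices of weight less than $K$. Let $Z_*$ be the largest number of vertices infected at time $t$ by paths within one such set. As $Z_*\uparrow|\xi_t|$ when $k,K\uparrow\infty$, we can fix $k$ and $K\ge2$ with
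\begin{equation}\label{yield}
e^{-s}(1-e^{-\kappa s})\,\bE'_w[Z_*]>4\qquad\text{for all }w\ge1.
\end{equation}
Let $W=\{x\in V\colon w_x\le K\}$, and note that $|W|\ge N/2$.

\begin{lemma}\label{step}
There are $\eps\in(0,\frac12)$ and $c_1>0$ such that, for large $N$, every initial state with $|X_0\cap W|\ge\eps N$ satisfies
$$\P\big(|X_{s+t}\cap W|<\eps N\,\big|\,G_0,X_0\big)\le e^{-c_1N}.$$
\end{lemma}

Fix $B\subset X_0\cap W$ with $|B|=\lceil\eps N\rceil$. A \emph{cell} is a set $S\subset W$ of at most $k$ vertices, all of which update in $[0,s]$, together with a root $x\in S\cap B$ that has no recovery in $[0,s]$. Its \emph{yield} is the number of $y\in S$ with $(x,s)\to(y,s+t)$ by a path within $S$. Let $Z$ be the largest total yield of a family of disjoint cells. Then $|X_{s+t}\cap W|\ge Z$. Since $Z$ does not depend on $G_0$, we may estimate it for the stationary network.

Let $Z_x$ be the largest yield of a cell with root $x$, or zero if there is no such cell. The marks in $[0,s]$ are independent of the construction from time $s$ onwards. Keeping only the vertices that update in $[0,s]$ thins the limiting tree to the one with parameter $\beta'$. By Lemma~\ref{local}, applied along subsequences with convergent weights, and by~\eqref{yield}, we have $\min_{x\in B}\E Z_x\ge3$ for large $N$.

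Join two vertices of $W$ if they share an arrow in $[s,s+t]$. Given the marks, pairs are joined independently, each with probability at most $\lambda t\beta K^2/N$. Counting paths, two given vertices are within distance $2k$ in this graph with probability at most $C/N$. A cell attaining $Z_x$ can be chosen within distance $k$ of $x$. Discarding the roots that are within distance $2k$ of another vertex of $B$, we obtain
$$\E Z\ge3|B|-kC|B|^2/N\ge2|B|$$
if $\eps$ is small enough.

Finally, group the randomness into $N$ independent blocks. Block $y$ consists of the marks of $y$ and, for the pairs $\{y,z\}$ with $z<y$, the sequences of states and the potential infection times. Changing block $y$ affects only cells containing $y$, so it changes $Z$ by at most $k$. The bounded differences inequality~\cite{McD} gives $\P(Z\le\E Z-a)\le\exp(-2a^2/(k^2N))$ for $a>0$. Taking $a=|B|$ proves the lemma.

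\medskip
We iterate Lemma~\ref{step} using the Markov property. With $c=c_1/4$ and $N$ large,
\begin{equation}\label{long}
\P\big(|X_{n(s+t)}|\ge\eps N\text{ for all }n\le e^{2cN}\big)\ge1-e^{-cN}.
\end{equation}
This proves the first assertion of (a) for large $N$, and decreasing $c$ covers the remaining $N$. Comparison with~\eqref{old} shows that $\lambda_c>0$ when $\gamma<1/3$. Together with Proposition~\ref{location}, this gives the assertions about $\lambda_c$ in Theorem~\ref{main}.

\subsection{The density of the infection}

By reversibility, $I_N(u)=\int_0^1\P_{\lceil Nv\rceil}(X_u\ne\emptyset)\,dv$. Lemmas~\ref{local} and~\ref{growth}(i) give $\liminf\P_{x_N}(X_u=\emptyset)\ge\bP_w(\xi_u=\emptyset)$ whenever $w_{x_N}\to w$. Hence, for every $\lambda>0$,
\begin{equation}\label{densityupper}
\lim_{u\to\infty}\limsup_{N\to\infty}I_N(u)\le\rho(\beta,\lambda).
\end{equation}
As $I_N$ is nonincreasing, $\limsup I_N(t_N)\le\rho$.

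For the lower bound fix $m$. By Lemma~\ref{growth}(ii) there is $u$ with $\int\bP_w(|\xi_u|\ge m)\,\mu(dw)\ge\rho-1/m$. Let $r$ be the first multiple of $s+t$ after $t_N$. For $y\in V$ put
$$B=X_r,\qquad B'=\{z\colon(z,r+1)\to(y,r+1+u)\}.$$
By~\eqref{long}, reversibility and Lemma~\ref{local}, the average over $y$ of $\P(|B|\ge\eps N,\,|B'|\ge m)$ is at least $\rho-1/m-o(1)$.

Let $B_1$ consist of the vertices of $B$ without marks in $[r,r+1]$. Let $B_1'$ consist of the vertices of $B'$ whose only marks in this interval are one update in its first third and one update in its last third. Each of $B$ and $B'$ is, on its own, independent of the marks in $[r,r+1]$. So there is $c'>0$, not depending on $m$, for which the event
$$\{|B|\ge\eps N,\ |B'|\ge m\}\setminus\{|B_1|\ge c'\eps N,\ |B_1'|\ge c'm\}$$
has probability at most $e^{-c'm}+o(1)$.

For $x\in B_1$ and $z\in B_1'$, the pair $\{x,z\}$ has an epoch of length at least $\frac13$ inside $(r,r+1)$. Given all marks, $B$ and $B'$, these epochs independently contain an arrow, each with probability at least $(1-e^{-\lambda/3})\beta/N$. Any such arrow implies $y\in X_{r+1+u}$. Therefore, with $c''>0$ not depending on $m$,
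$$I_N(t_N)\ge I_N(r+1+u)\ge\rho-1/m-2e^{-c''m}-o(1).$$
Letting $m\to\infty$ completes the proof of (a).

\section{Proof of Theorem~\ref{main}(b): Polynomial extinction time}

Let $0<\lambda<\lambda_c$. Then $\gamma<1/3$ and $\bar\chi<\infty$. We assume throughout that $N$ is large, so that $p_{x,y}=\beta w_xw_y/N\le p^*:=\beta N^{2\gamma-1}\le\frac12$. We first determine how long the strongest vertices keep the infection. We then construct a score that decreases in expectation, and use it to show that the rest of the network neither outlives these vertices nor reinfects them.

We need the following observation twice. Suppose the spells of a vertex are independently \emph{flagged}, with a probability depending on their length and on $N$. Let $q_N>0$ be the overall probability that a spell is flagged. If $q_N\to0$, then
\begin{equation}\label{flag}
\text{either endpoint of the first flagged spell, multiplied by $\kappa q_N$, converges in law to }{\rm Exp}(1).
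\end{equation}
Indeed, the index of this spell is geometric with parameter $q_N$, and the $n$th update occurs at time $(1+o(1))n/\kappa$ almost surely.

\subsection{Lower bound}

Fix $J\in\N$ and $\eta\in(0,1)$. Choose $K$ with $\int_1^Kw\,\mu(dw)>(1-\eta)m_1$, and let the connectors be the vertices of weight at most $K$. Apply Hoeffding's inequality to the polynomially many intervals in $[0,N]$ with endpoints in $\frac1N\mathbb Z$. It shows that, with probability tending to one, every interval $I\subset[0,N]$ with $|I|\le1$ satisfies
$$\frac1N\sum_{y\colon w_y\le K}w_y\,\one\{y\text{ has no mark in }I\}\ge(1-\eta)\,m_1e^{-(1+\kappa)|I|}.$$
Condition on marks of the connectors with this property. Lemma~\ref{cross} then applies, with $d=(1-\eta)bw_j$, to all spells in $[0,N]$ of the vertices $j\le J$. Given also the updates of these vertices, the crossing events of all their spells are independent. We may therefore flag the spells independently, with probabilities $\pi_d(\ell)$, in such a way that every unflagged spell in $[0,N]$ is crossed.

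For vertex $j$ we have $\kappa q_N\sim j^\gamma/((1-\eta)T_N)$. With probability tending to one its first flagged spell begins before time $N$, and then the infection is still alive at the beginning of this spell. By~\eqref{flag},
\begin{equation}\label{lower}
\limsup_{N\to\infty}\P(\Tex\le sT_N)\le\prod_{j=1}^J\big(1-e^{-sj^\gamma/(1-\eta)}\big).
\end{equation}

\subsection{Sustained recoveries}

Call a recovery of $x$ at time $r$ a \emph{cut} if no epoch of a pair containing $x$ has arrows both before and after $r$. Then
\begin{equation}\label{cutfresh}
\text{the first infection of $x$ after a cut is fresh.}
\end{equation}
Otherwise the open epoch transmitting it was tested earlier, by an arrow that left $x$ infected. This arrow cannot come after $r$, since we consider the first infection after $r$. It cannot come before $r$, since $r$ is a cut.

\begin{lemma}\label{cuts}\
\begin{enumerate}
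\item[(i)] There is $c_0\in(0,1]$ such that, for all $x$ and $t\ge1$, with probability at least $1-e^{-c_0t/\sigma(w_x)}$ some spell of $x$ with both endpoints in $(0,t)$ contains a cut.
\item[(ii)] Let $\delta\in(0,1)$, and consider a deterministic interval of length $(s+o(1))T_N$. The probability that each of the vertices $1,\ldots,\lceil N^\delta\rceil$ has a cut in it is at least $\prod_{j\ge1}(1-e^{-sj^\gamma})-o(1)$.
\end{enumerate}
\end{lemma}

Condition on the updates of all vertices and consider a spell of $x$ of length $\ell$. It contains exactly one recovery, at distance $u$ from its beginning, with density $e^{-\ell}\,du$. Independently for each $y$, the pair $\{x,y\}$ prevents this recovery from being a cut with probability at most $p_{x,y}\min\{1,\lambda^2u(\ell-u)\}$. We have $\sum_yp_{x,y}\le bw_x$, and $1-z\ge e^{-z/(1-p^*)}$ for $0\le z\le p^*$. So the spell contains a cut with probability at least
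$$\pi'_x(\ell)=e^{-\ell}F\Big(\frac{\lambda^2bw_x}{1-p^*},\ell\Big),$$
independently of the other spells of $x$. Moreover, the existence of a cut is increasing in the recoveries, and decreasing in the open epochs and potential infection times. By the Harris--FKG inequality these events are conditionally positively correlated for different vertices. It therefore suffices to prove both claims for spells that are flagged independently with probabilities $\pi'_x(\ell)$.

By~\eqref{F}, the intervals $(n,n+1)$ independently contain a complete flagged spell with probability at least
$$(1-e^{-\kappa/2})\int_0^{1/2}\kappa e^{-\kappa\ell}\pi'_x(\ell)\,d\ell\ge\frac c{\sigma(w_x)}.$$
This gives (i). For fixed $j$, \eqref{F} gives $\kappa q_N\sim j^\gamma/T_N$. By~\eqref{flag}, the probability that $j$ has no flagged spell within the interval in (ii) tends to $e^{-sj^\gamma}$. For all $j\le\lceil N^\delta\rceil$ we have $\sigma(w_j)\le CT_Nj^{-\gamma}$, so by the proof of (i) this probability is at most $e^{-csj^\gamma}$. These bounds are summable in $j$, and (ii) follows.

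\subsection{Restarting the process}

Let $\A_t\supset X_t$ be the set of vertices that have been infected at some time up to $t$ during their current spell. Fix $L\ge1$. Let $M(x,y)$ be the probability that there are times $0\le u\le u'\le L$ such that
$$x\text{ has no update in }[0,u],\qquad(x,u)\to(y,u'),\qquad y\text{ has no update in }[u',L].$$
By reversibility, $M$ is symmetric.

\begin{lemma}\label{restart}
For all $t\ge0$ and $y\in V$,
$$\P(y\in\A_{t+L}\mid\Hi_t)\le\sum_{x\in\A_t}M(x,y).$$
The same bound holds for the contact process confined to a subset of $V$.
\end{lemma}

Take the epochs that contain $t$ and have been tested by time $t$, and give them new independent states. Given $\Hi_t$, the modified construction from time $t$ onwards is a copy of the stationary one. If one of the resampled epochs was originally open, both its vertices were infected just after the test, so they belong to $\A_t$.

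Suppose $y\in\A_{t+L}$. If this is due to $y$ being infected before time $t$, then $y\in\A_t$ and $y$ has no update in $[t,t+L]$. So the event defining $M(y,y)$ occurs in the modified construction, with a path of length zero. Otherwise, an original infection path leads from $X_t$ at time $t$ to the spell of $y$ containing $t+L$. Keep only the part after its last jump through a resampled epoch, or the whole path if it has no such jump. This is an infection path of the modified construction. It starts at some $x\in\A_t$ before the first update of $x$ after $t$. Hence the event defining $M(x,y)$ occurs, and a union bound proves the lemma.

\subsection{Estimates on a bounded time interval}

In this subsection $L$ is fixed while $N\to\infty$. Define
$$f_N(x,t)=\E_x[w(X_t)],\qquad\chi_N(x)=\int_0^Lf_N(x,t)\,dt,\qquad\bar\chi_N=\frac1N\sum_xw_x\chi_N(x).$$

\begin{lemma}\label{transfer}
For all $t\ge0$ and $K\ge1$ we have $\limsup_N\bar\chi_N\le\bar\chi$, and
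$$\limsup_{N\to\infty}\max_{w_x\le K}f_N(x,t)\le f(K,t),\qquad\limsup_{N\to\infty}\frac1N\sum_{w_x>K}w_x\chi_N(x)\le\int_K^\infty w\chi(w)\,\mu(dw).$$
Moreover, $f_N(x,t)\le w_xe^{\lambda\beta m_2t}$.
\end{lemma}

Let $Y_t$ be the set of vertices infected at some time up to $t$. By~\eqref{fresh},
$$\frac d{dt}\E_x[w(Y_t)]\le\lambda\beta m_2\,\E_x[w(Y_t)],\qquad\frac d{dt}\E_x[w(Y_t)^2]\le\lambda\beta(2m_2+m_3)\,\E_x[w(Y_t)^2].$$
The first inequality gives the last claim. If $w_{x_N}\to w$, the second shows that $w(Y_t)$ is bounded in $L^2$ under $\P_{x_N}$. When the coupling of Lemma~\ref{local} succeeds and $|Y_t|\le k$, we have $X_t=\phi(\xi_t)$. So $w(X_t)$ converges in law to $w(\xi_t)$, and uniform integrability gives $f_N(x_N,t)\to f(w,t)$. The bound on the maximum follows by passing to subsequences and using monotonicity in $w$. For the sums, write $x=\lceil Nv\rceil$ and integrate over $v\in(0,1]$. Dominated convergence applies with the bound $Le^{\lambda\beta m_2L}v^{-2\gamma}$, and the lemma is proved.

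\medskip
Let $\nu(dr)=\delta_0(dr)+e^{-\kappa r}\,dr$ on $[0,\infty)$, and set $f$ and $f_N$ to zero at negative times.

\begin{lemma}\label{kernel}
There is a constant $C_0$, not depending on $L$, such that for $N\ge N_0(L)$ we have $\bar\chi_N\le C_0$ and, for all $x\neq y$,
\begin{align}
\chi_N(x)&\le C_0Lw_x,\label{k0}\\
M(x,y)&\le C_0\,\chi_N(x)\,w_y/N,\label{k1}\\
\textstyle\sum_zM(x,z)\,w_z&\le\textstyle\iint f_N(x,L-r-r')\,\nu(dr)\,\nu(dr'),\label{k2}\\
M(x,x)&\le e^{-c_0L/\sigma(w_x)}+C_0L\,w_x^2/N.\label{k3}
\end{align}
\end{lemma}

The bound on $\bar\chi_N$ follows from Lemma~\ref{transfer}. For $x\ne y$, \eqref{fresh} gives
\begin{equation}\label{entry}
\P_x(y\in Y_L)\le\lambda\beta\,\chi_N(x)\,w_y/N.
\end{equation}
By reversibility, $\P_x(y\in X_t)=\P_y(x\in X_t)\le\lambda\beta\chi_N(y)w_x/N$ for $t\le L$. Hence $f_N(x,t)\le w_x(1+\lambda\beta\bar\chi_N)$, which gives~\eqref{k0}.

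A path as in the definition of $M(x,y)$ can be extended backwards along $x$, either to time zero or to a recovery at a time $r$ before the first update of $x$. By the Mecke formula and stationarity, $M(x,y)\le\int_{[0,L]}\P_x(y\in Y_{L-r})\,\nu(dr)$. With~\eqref{entry} this gives~\eqref{k1}. A path ending at $z$ can also be extended forwards along $z$, either to time $L$ or to a recovery at a time $L-r'$ after the last update of $z$ in $[0,L]$. The construction on $[r,L-r']$ is independent of the marks outside this interval. So, for every $z$ including $z=x$,
$$M(x,z)\le\iint_{r+r'\le L}\P_x(z\in X_{L-r-r'})\,\nu(dr)\,\nu(dr'),$$
and~\eqref{k2} follows.

For~\eqref{k3}, by Lemma~\ref{cuts}(i) we may assume that $x$ has a cut between its first and its last spell in $[0,L]$. A path connecting these spells must pass the cut by an excursion away from $x$. The excursion begins with an arrow to some $y$ at a time $u$, and ends with an arrow from some $y'$ at a time $u'>u$. By the definition of a cut, the two arrows lie in different epochs. Given the marks, these epochs are open independently of each other and of all paths avoiding $x$. By the Mecke formula, the probability of such an excursion is at most
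$$\lambda^2\sum_{y,y'}p_{x,y}\,p_{x,y'}\iint_{0<u<u'<L}\P_y(y'\in X_{u'-u})\,du\,du'\le\lambda^2\beta^2L\,\bar\chi_N\,\frac{w_x^2}N.$$
This proves the lemma.

\subsection{A decreasing score}

Scores were used in~\cite{JM,JLM19} for processes that dominate the infection and die out when $\lambda$ is small. Ours applies to the kernel $M$, and exists for every $\lambda<\lambda_c$.

\begin{proposition}\label{score}
There are $L,C_1\ge1$ and, for all large $N$, a function $h$ on $V$ such that, for all $x$,
$$w_x\le h(x)\le C_1w_x\sigma(w_x),\qquad\sum_yM(x,y)\,h(y)\le h(x)-\tfrac12w_x.$$
\end{proposition}

We take
$$h(x)=w_x+\Lambda w_x\Big(1+\frac{\sigma(w_x)}L\Big)\one_{\{w_x>K\}},\qquad\Lambda=\frac{C_0^2+2}{c_0},$$
so that $C_1=1+2\Lambda$ will do. Since $\bar\chi$ and $m_3$ are finite, we can choose $K\ge1$, independently of $L$, such that
$$C_0\Lambda\int_K^\infty\big(w\chi(w)+C_0w^3\big)\,\mu(dw)<1.$$

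Suppose first that $w_x>K$. Use the symmetry of $M$ and~\eqref{k1}, then~\eqref{k0} and $\sigma(w)\le w$, and finally Lemma~\ref{transfer}. For large $N$ this gives
\begin{align*}
\sum_{y\ne x}M(x,y)\,h(y)&\le\frac{C_0w_x}N\sum_y\chi_N(y)\,h(y)\\
&\le C_0w_x\Big(\bar\chi_N+\frac\Lambda N\sum_{w_y>K}\big(w_y\chi_N(y)+C_0w_y^3\big)\Big)\le(C_0^2+1)\,w_x.
\end{align*}
As $1-e^{-z}\ge z/(1+z)$ and $c_0\le1$, we have
$$\big(1-e^{-c_0L/\sigma(w_x)}\big)\,h(x)\ge\frac{c_0L}{L+\sigma(w_x)}\,h(x)\ge c_0\Lambda w_x=(C_0^2+2)\,w_x.$$
The last term of~\eqref{k3} contributes at most $C_0Lw_x^2h(x)/N\le C_0C_1LN^{3\gamma-1}w_x$. This is below $\frac12w_x$ for large $N$. So the required inequality holds for such $x$, whatever the value of $L$.

Now suppose that $w_x\le K$. Then $h(x)-\frac12w_x\ge\frac12$. Let
$$g(L)=\iint f(K,L-r-r')\,\nu(dr)\,\nu(dr').$$
By~\eqref{k1}, \eqref{k2}, Lemma~\ref{transfer} and the reverse Fatou lemma, uniformly in such $x$,
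\begin{align*}
\sum_yM(x,y)\,h(y)&\le(1+\Lambda)\sum_yM(x,y)\,w_y+\frac\Lambda L\sum_{w_y>K}M(x,y)\,w_y^2\\
&\le(1+\Lambda)\,g(L)+\frac{\Lambda C_0m_3\,\chi(K)}L+o(1).
\end{align*}
Since $\int_0^\infty g(L)\,dL=(1+1/\kappa)^2\chi(K)<\infty$, we can choose $L$ so that the right-hand side is below $\frac12$ for large $N$. This proves the proposition.

\subsection{Upper bound}

Lemma~\ref{restart} and Proposition~\ref{score} give
\begin{equation}\label{drift}
\E[h(\A_{(n+1)L})]\le\E[h(\A_{nL})]-\tfrac12\E[w(\A_{nL})],
\end{equation}
and initially $h(V)\le C_1m_2N$. Fix $0<\delta<(1-3\gamma)/2$ and let
$$J=\lceil N^\delta\rceil,\qquad n_0=\lceil N^{\gamma(1-\delta/2)}\rceil,\qquad\alpha=\frac1{2C_1\sigma(w_J)}.$$
Then $n_0=o(T_N)$ and $N(1-\alpha)^{n_0}\to0$. We call the vertices $1,\ldots,J$ \emph{stars}. Every other vertex satisfies $\frac12w_x\ge\alpha h(x)$.

\emph{Without the stars the infection dies quickly.} For the process confined to the other vertices, \eqref{drift} shows that the expected score shrinks by a factor $1-\alpha$ in each step. So this process, started with all its vertices infected, is extinct at time $n_0L$ with probability tending to one.

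\emph{After time $n_0L$ the stars receive no fresh infection.} The total score $H$ of the stars is at most $C_1JN^{2\gamma}$, and $\frac12w(A)\ge\alpha(h(A)-H)$ for every $A\subset V$. For the original process, \eqref{drift} therefore gives
$$\E[h(\A_{(n+1)L})]-H\le(1-\alpha)\big(\E[h(\A_{nL})]-H\big).$$
Thus $\E[h(\A_{n_0L})]\le H+1$ for large $N$. Summing~\eqref{drift} from $n_0$ onwards, and recalling that $\E[w(X_t)]$ is nonincreasing, we obtain
$$\int_{n_0L}^\infty\E[w(X_t)]\,dt\le L\sum_{n\ge n_0}\E[w(\A_{nL})]\le2L(H+1).$$
By~\eqref{fresh}, the expected number of fresh infections of stars after time $n_0L$ is at most
$$\lambda\beta\,\frac{JN^\gamma}N\cdot2L(H+1)=O(N^{3\gamma-1+2\delta})\longrightarrow0.$$

Suppose that there is no such infection, and that every star has a cut in $[n_0L,\,sT_N-n_0L]$. By~\eqref{cutfresh}, all stars are then healthy from time $sT_N-n_0L$ onwards. So $X$ is contained in the process confined to the other vertices and started at that time with all of them infected. By stationarity, this process is extinct at time $sT_N$ with probability tending to one. Lemma~\ref{cuts}(ii) now gives
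$$\liminf_{N\to\infty}\P(\Tex\le sT_N)\ge\prod_{j=1}^\infty\big(1-e^{-sj^\gamma}\big).$$
Letting $\eta\downarrow0$ and $J\to\infty$ in~\eqref{lower} gives the matching bound. Finally, \eqref{refresh} with $t=T_N$ shows that $\Tex/T_N$ has exponential tails, uniformly in large $N$. Hence the expectations converge too, and (b) is proved.

\section{Proof of Theorem~\ref{main}(c): The critical case}

Let $\lambda=\lambda_c>0$, so that $\gamma<1/3$. Lemma~\ref{growth}(iii) implies $\rho(\beta,\lambda_c)=0$, and the claim about the density follows from~\eqref{densityupper}.

It remains to pass from a vanishing density to a subexponential extinction time; for static graphs this link is studied in~\cite{JaLM}. The infection is extinct at time $t+1$ if, during $[t,t+1]$, all vertices of $X_t$ recover and meet no arrow. Given the network evolution and the infection up to time $t$, this has probability at least $e^{-Q}$, where
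$$Q=\sum_{x\in X_t}\Big(1+\lambda\int_t^{t+1}\deg_ux\,du\Big).$$
We have $\sum_x\E[(\deg_ux)^2]\le(bm_1+b^2m_2)N$. The Cauchy--Schwarz inequality therefore gives $\E Q\le CN\sqrt{I_N(t)}$, with $C$ not depending on $t$. By Jensen's inequality, $\P(\Tex\le t+1)\ge e^{-\E Q}$, and~\eqref{refresh} yields
$$\E[\Tex]\le2(s_N+t+1)\exp\big(CN\sqrt{I_N(t)}\big).$$
Letting $N\to\infty$ and then $t\to\infty$, we conclude from~\eqref{densityupper} that $\limsup_N\frac1N\log\E[\Tex]\le0$. This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~Chayes and A.~Saberi. On the spread of viruses on the internet. \emph{Proceedings of the 16th ACM--SIAM Symposium on Discrete Algorithms} (2005).

\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value~0. \emph{Ann. Probab.} 37 (2009).

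\bibitem{SOV} G.~L.~B.~da Silva, R.~I.~Oliveira and D.~Valesin. The contact process over a dynamical $d$-regular graph. Preprint (2021).

\bibitem{DJ} L.~Dort and E.~Jacob. Local weak limit of dynamical inhomogeneous random graphs. arXiv:2303.17437.

\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016).

\bibitem{JLM19} E.~Jacob, A.~Linker and P.~M\"orters. Metastability of the contact process on fast evolving scale-free networks. \emph{Ann. Appl. Probab.} 29 (2019), 2654--2699. arXiv:1807.09863.

\bibitem{JLM22} E.~Jacob, A.~Linker and P.~M\"orters. The contact process on dynamical scale-free networks. arXiv:2206.01073.

\bibitem{JLM24} E.~Jacob, A.~Linker and P.~M\"orters. Metastability of the contact process on slowly evolving scale-free networks. arXiv:2407.04654.

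\bibitem{JM} E.~Jacob and P.~M\"orters. The spread of infections on evolving scale-free networks. arXiv:1512.00832. Published as: The contact process on scale-free networks evolving by vertex updating. \emph{R. Soc. Open Sci.} 4 (2017).

\bibitem{JaLM} B.~Jahnel, L.~L\"uchtrath and C.~M\"onch. Phase transitions for contact processes on sparse random graphs via metastability and local limits. arXiv:2505.22471.

\bibitem{LS} S.~Lalley and W.~Su. Contact processes on random regular graphs. \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press (1989).

\bibitem{MMVY} T.~Mountford, J.-C.~Mourrat, D.~Valesin and Q.~Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{MV} J.-C.~Mourrat and D.~Valesin. Phase transition of the contact process on random regular graphs. \emph{Electron. J. Probab.} 21 (2016).

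\bibitem{SV} B.~Schapira and D.~Valesin. The contact process on dynamic regular graphs: monotonicity and subcritical phase. arXiv:2309.17040.

\end{thebibliography}

\end{document}
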